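\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\supp}{\operatorname{supp}}

\title{Non-decreasing martingale couplings: sharp bounds for all power costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jourdain and Shao associate with each martingale coupling $\pi$ on the real line a non-decreasing rearrangement $\pi^\uparrow$, and prove that it increases the integral of $|y-x|^\rho$ when $\rho\le1$. For $\rho>1$ the rearrangement need not be optimal, and we compute exactly how much it can lose. The ratio of the integrals under $\pi^\uparrow$ and $\pi$ is at least $C_\rho$ when $1<\rho<2$ and at most $C_\rho$ when $\rho>2$. The constant $C_\rho$ is explicit, lies between $1$ and $2^{\rho-2}$, and is best possible. We then prove that the Hobson and Neuberger coupling is optimal among all martingale couplings, up to a universal constant, for all exponents at once. Neither result needs an assumption on the supports of the marginals.
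\end{abstract}

\section{Introduction}

For $r\ge1$, let $\mathcal P_r(\R)$ be the set of probability measures on $\R$ with a finite moment of order $r$, equipped with the Wasserstein distance $\mathcal W_r$. Given $\mu,\nu\in\mathcal P_1(\R)$, the set $\Pi_M(\mu,\nu)$ of martingale couplings consists of the measures $\pi(dx,dy)=\mu(dx)\pi_x(dy)$ with second marginal $\nu$ such that $\pi_x$ has mean $x$ for $\mu$-a.e.\ $x$. It is non-empty exactly when $\mu$ is smaller than $\nu$ in the convex order \cite{St65}, which we assume throughout. We study, for $\rho>0$,
\[
\I_\rho(\pi)=\int_{\R^2}|y-x|^\rho\,\pi(dx,dy),\qquad
\overline{\mathcal M}_\rho^\rho(\mu,\nu)=\sup_{\Pi_M(\mu,\nu)}\I_\rho,\qquad
\underline{\mathcal M}_\rho^\rho(\mu,\nu)=\inf_{\Pi_M(\mu,\nu)}\I_\rho .
\]
When $\nu\in\mathcal P_2(\R)$, the cost $\I_2$ is constant on $\Pi_M(\mu,\nu)$. Making the jumps $|y-x|$ as even as possible therefore corresponds to maximizing $\I_\rho$ for $\rho<2$ and to minimizing it for $\rho>2$.

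Hobson and Neuberger \cite{HN} obtained a maximizer of $\I_1$ in which the end points of the downward jumps and of the upward jumps are both non-decreasing in the starting point. Beiglb\"ock and Juillet showed in Theorem 7.3 \cite{BJ} that the maximizer is unique when $\mu$ has no atoms. Jourdain and Shao \cite{JS} studied all the couplings with this monotonicity. Their main theorem, recalled as Theorem \ref{thm:JS} below, fixes the parts of $\nu$ reached by downward and by upward jumps. It states that exactly one coupling $\pi^\uparrow$ with these data is non-decreasing, and that it maximizes $\I_\rho$ for $\rho\le1$ among the couplings with the same data.

Much less is known for $\rho>1$. The numerical experiments in \cite{JS} indicate that the Hobson and Neuberger coupling is optimal, or nearly so, for every $\rho$. Proposition 2.19 \cite{JS} proves optimality when the support of $\mu$ lies well inside a gap of the support of $\nu$. Proposition 2.23 \cite{JS} gives a counterexample for each $\rho\in(1,2)\cup(2,\infty)$. The martingale Wasserstein inequalities of \cite{JM,JS2} hold for general marginals, but they bound the optimal values by a product of a Wasserstein distance and a moment, and do not compare a given coupling with the optimum. We know of no earlier bound on the loss incurred by non-decreasing couplings for general marginals.

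Our main result, Theorem \ref{thm:main}, extends the optimality statement of Jourdain and Shao to the whole range of exponents, with the best constant for each $\rho$. Theorem \ref{thm:HN} then removes the constraint on the directions of the jumps. It shows that every maximizer of $\I_1$ is optimal in $\Pi_M(\mu,\nu)$ for all exponents simultaneously, up to a universal constant. The constants in this second theorem are explicit, but we have not determined their optimal values. Section \ref{sec:results} contains the statements and Section \ref{sec:proofs} the proofs.

We use the classical decomposition of a martingale coupling into two-point martingales. Let $\T=\{(y,x,z)\in\R^3:y<x<z\}$. For $\tau=(y,x,z)\in\T$ we always write
\[
a=x-y,\quad b=z-x,\quad L=a+b,\quad h_\tau=\frac{ab}{L},\quad
\theta_\tau=\frac bL\delta_y+\frac aL\delta_z,\quad \pi_\tau=\delta_x\otimes\theta_\tau .
\]
Let $g_\tau$ be the function that vanishes outside $(y,z)$, equals $h_\tau$ at $x$, and is affine on $[y,x]$ and on $[x,z]$. We also allow degenerate triples $\tau=(x,x,x)$, for which $\theta_\tau=\delta_x$ and $h_\tau=g_\tau=0$. A probability measure $m$ on triples \emph{represents} $\pi$ if $\pi=\int\pi_\tau\,m(d\tau)$. The following facts will be used.
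\begin{itemize}
\item[(a)] For $\tau\in\T$, $\I_\rho(\pi_\tau)=h_\tau(a^{\rho-1}+b^{\rho-1})$.
\item[(b)] Every martingale coupling $\pi$ has a representation, which is finitely supported if $\pi$ is. Given $x$, put the mass $\pi_x(\{x\})$ on $(x,x,x)$ and, if $\pi_x\ne\delta_x$, give $(y,z)$ the measure $(z-y)\mathbf 1_{\{y<x<z\}}\pi_x(dy)\pi_x(dz)/\int(w-x)^+\pi_x(dw)$.
\item[(c)] One has $g_\tau(k)=\int(w-k)^+\theta_\tau(dw)-(x-k)^+=\int(k-w)^+\theta_\tau(dw)-(k-x)^+$. Hence, for every representation $m$ of every $\pi\in\Pi_M(\mu,\nu)$,
\begin{equation}\label{eq:ell}
\int g_\tau(k)\,m(d\tau)=\ell(k):=\int(w-k)^+\nu(dw)-\int(x-k)^+\mu(dx).
\end{equation}
\item[(d)] Let $\nu\in\mathcal P_r(\R)$, let $m$ represent $\pi$, and let $\pi_n$ be the coupling represented by the empirical measure of $n$ independent samples from $m$. Fix $\rho>0$ and a Borel set $\Gamma$ with $\pi(\Gamma)=1$. By the strong law of large numbers, almost surely $\pi_n$ and its restrictions to $\{y<x\}$ and $\{y>x\}$ converge weakly to $\pi$ and its restrictions, the marginals converge in $\mathcal W_r$, $\I_\rho(\pi_n)\to\I_\rho(\pi)$, and $\supp\pi_n\subset\Gamma$.
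\end{itemize}

\section{Main results}\label{sec:results}

\subsection{The non-decreasing rearrangement}

\begin{definition}
A finite measure on $\R^2$ is \textbf{monotone} if its support contains no two points $(x,y)$, $(x',y')$ with $x<x'$ and $y>y'$. For $\pi\in\Pi_M(\mu,\nu)$, let $\nu_l^\pi$ and $\nu_r^\pi$ be the second marginals of the restrictions of $\pi$ to $\{y<x\}$ and to $\{y>x\}$.
\end{definition}

\begin{theorem}[Jourdain and Shao, Theorem 2.11 and Corollary 2.12 $(i)$ \cite{JS}]\label{thm:JS}
For each $\pi\in\Pi_M(\mu,\nu)$ there is a unique $\pi^\uparrow\in\Pi_M(\mu,\nu)$ such that $(\nu_l^{\pi^\uparrow},\nu_r^{\pi^\uparrow})=(\nu_l^\pi,\nu_r^\pi)$ and the restrictions of $\pi^\uparrow$ to $\{y<x\}$ and to $\{y>x\}$ are both monotone. If $\pi\neq\pi^\uparrow$, then for each continuous increasing concave function $\varphi:\R_+\to\R$,
\[
\int\varphi(|y-x|)\,d\pi<\int\varphi(|y-x|)\,d\pi^\uparrow .
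\]
\end{theorem}

The word ``non-increasing'' in the printed statement of Theorem 2.11 \cite{JS} is a misprint for ``non-decreasing''. We call $\pi^\uparrow$ the non-decreasing rearrangement of $\pi$.

\subsection{Sharp bounds for $\rho>1$}

For $\rho\in(1,2)\cup(2,\infty)$ and $t>0$, set
\[
r_\rho(t)=\frac{(1+t)\big((1+t)^{\rho-1}-1\big)}{(\rho-1)\,t\,(1+t^{\rho-1})},\qquad
C_\rho=\begin{cases}\min_{0<t\le1}r_\rho(t)&\text{if }1<\rho<2,\\[2pt] \max_{0<t\le1}r_\rho(t)&\text{if }\rho>2.\end{cases}
\]

\begin{theorem}\label{thm:main}
Let $\mu,\nu\in\mathcal P_1(\R)$ and $\pi\in\Pi_M(\mu,\nu)$.
\begin{description}
\item[$(i)$] If $1<\rho<2$ and $\nu\in\mathcal P_\rho(\R)$, then $\I_\rho(\pi^\uparrow)\ge C_\rho\,\I_\rho(\pi)$. Moreover $2^{\rho-2}\le C_\rho<1$.
\item[$(ii)$] If $\rho>2$, then $\I_\rho(\pi^\uparrow)\le C_\rho\,\I_\rho(\pi)$. Moreover $1<C_\rho\le 2^{\rho-2}$.
\item[$(iii)$] $\|y-x\|_{L^\infty(\pi^\uparrow)}\le2\,\|y-x\|_{L^\infty(\pi)}$.
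\end{description}
In each of the three inequalities the constant is best possible, even for finitely supported marginals.
\end{theorem}

\begin{remark}
One has $C_3=\frac{3+\sqrt{10}}4$ and $\lim_{\rho\to2}C_\rho=1$. Since $r_\rho(1)=\frac{2^{\rho-1}-1}{\rho-1}$, one has $\lim_{\rho\to\infty}C_\rho^{1/\rho}=2$. As $\rho\to1+$, $r_\rho(t)$ tends to $\frac{(1+t)\ln(1+t)}{2t}$, which tends to $\frac12$ as $t\to0$. Hence $\lim_{\rho\to1+}C_\rho=\frac12$. The best constant, equal to $1$ for $\rho\le1$ by Theorem \ref{thm:JS}, thus jumps to $\frac12$ as soon as $\rho$ exceeds $1$.
\end{remark}

The next example shows that the constant in $(iii)$ is optimal.

\begin{example}\label{ex:two}
For $\varepsilon\in(0,1)$, let $\pi=\frac12\pi_{(-\varepsilon,0,1+\varepsilon)}+\frac12\pi_{(-2\varepsilon,1,2)}$. Its largest jump is $1+2\varepsilon$, and $\pi\ne\pi^\uparrow$ because $\pi$ charges both $(0,-\varepsilon)$ and $(1,-2\varepsilon)$. Suppose that $\pi^\uparrow$ does not charge $(0,2)$. Under $\pi$, all the mass of $\nu$ at $1+\varepsilon$ comes from $0$. So $\pi^\uparrow_0$ gives at most as much mass as $\pi_0$ to $1+\varepsilon$, and gives the rest to $\{-2\varepsilon,-\varepsilon\}$. As both measures are centred, $\pi_0^\uparrow=\pi_0$, which forces $\pi^\uparrow=\pi$, a contradiction. Hence $\pi^\uparrow$ has a jump of size $2$.
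\end{example}

To prove Theorem \ref{thm:main} we replace the cost of a two-point martingale by a comparable function for which $\pi^\uparrow$ is exactly optimal. This is in the spirit of Burkholder's method of special functions \cite{Bu}. The criterion for exact optimality is the following.

\begin{proposition}\label{prop:crit}
Let $F:(0,\infty)^2\to\R$ be symmetric and continuously differentiable, and set $N_F(a,b)=\partial_b\big(\frac b{a+b}F(a,b)\big)$. Assume that
\begin{description}
\item[(S)] $F(a',b')+F(a,b)\ge F(a',b)+F(a,b')$ whenever $a\le a'$ and $b\le b'$,
\item[(M)] for each $L>0$, the function $a\mapsto N_F(a,L-a)$ is non-increasing on $(0,L)$.
\end{description}
If $\pi$ is represented by a finitely supported probability measure $m$ on $\T$, then
\[
\inf\Big\{\int h_\tau F(a,b)\,m'(d\tau):\ m'\text{ represents }\pi^\uparrow\Big\}\le\int h_\tau F(a,b)\,m(d\tau).
\]
\end{proposition}

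Costs of the form $\varphi(|y-x|)$ correspond to functions $F(a,b)=f(a)+f(b)$. For these, (M) is a three-point condition of the kind used in Lemma 7.5 \cite{BJ} and Lemma 3.4 \cite{JS}. The new point is to allow functions $F$ which are not of this form.

\subsection{Is the Hobson and Neuberger coupling nearly optimal for every exponent?}

In the next theorem, $\pi^\star$ is compared with all the elements of $\Pi_M(\mu,\nu)$, whatever the directions of their jumps.

\begin{theorem}\label{thm:HN}
Let $\mu,\nu\in\mathcal P_1(\R)$, let $\pi^\star$ be any maximizer of $\I_1$ over $\Pi_M(\mu,\nu)$, and let $\pi\in\Pi_M(\mu,\nu)$.
\begin{description}
\item[$(i)$] For each continuous non-decreasing concave function $\varphi:\R_+\to\R_+$ with $\varphi(0)=0$,
\[\int\varphi(|y-x|)\,d\pi\le112\int\varphi(|y-x|)\,d\pi^\star.\]
\item[$(ii)$] If $1<\rho<2$ and $\nu\in\mathcal P_\rho(\R)$, then $\I_\rho(\pi)\le136\,\I_\rho(\pi^\star)$. When $\rho\ge\frac32$, the constant may be replaced by $16^{2-\rho}(\rho-1)^{-2}$.
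\item[$(iii)$] If $\rho>2$ and $\nu\in\mathcal P_\rho(\R)$, then $\I_\rho(\pi^\star)\le(\rho-1)^2\,8^{\rho-2}\,\I_\rho(\pi)$.
\end{description}
\end{theorem}

\begin{remark}
Since $(\rho-1)^28^{\rho-2}\le9^\rho$, we obtain, for $\nu\in\mathcal P_{\rho\vee1}(\R)$,
\[
\overline{\mathcal M}_\rho^\rho(\mu,\nu)\le136\,\I_\rho(\pi^\star)\ \text{ if }0<\rho<2,\qquad
\I_\rho(\pi^\star)^{1/\rho}\le9\,\underline{\mathcal M}_\rho(\mu,\nu)\ \text{ if }\rho>2 .
\]
For the marginals of Example \ref{ex:two}, all martingale couplings share the same $(\nu_l^\pi,\nu_r^\pi)$, so $\pi^\star=\pi^\uparrow$ by Theorem \ref{thm:JS}. Letting $\rho\to\infty$ and then $\varepsilon\to0$ shows that $9$ cannot be replaced by a number smaller than $2$.
\end{remark}

\section{Proofs}\label{sec:proofs}

From now on $p=\rho-1$, and $\sigma\in\{-1,1\}$ is the sign of $p-1$. The function $u\mapsto\sigma u^{p-1}$ is then increasing on $(0,\infty)$.

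\subsection{Proof of Proposition \ref{prop:crit}}

Let $X$, $Y$, $Z$ be the supports of the first marginal $\mu$ of $\pi$, of $\nu_l^\pi$ and of $\nu_r^\pi$. Fix $\varepsilon>0$ and set $V(\tau)=h_\tau(F(a,b)-\varepsilon)$. Consider the non-negative measures $m'$ on the finite set $\T\cap(Y\times X\times Z)$ such that
\[
\int\delta_x\,m'(d\tau)=\mu,\qquad\int\frac bL\delta_y\,m'(d\tau)=\nu_l^\pi,\qquad\int\frac aL\delta_z\,m'(d\tau)=\nu_r^\pi .
\]
They form a compact polytope containing $m$. Let $m_\varepsilon$ minimize $\int V\,dm'$ over this polytope. It is enough to prove that $m_\varepsilon$ represents $\pi^\uparrow$. Indeed, we then have
\[
\int h_\tau F\,dm_\varepsilon\le\int h_\tau F\,dm+\varepsilon\int h_\tau\,dm_\varepsilon=\int h_\tau F\,dm+\frac\varepsilon2\,\I_1(\pi^\uparrow),
\]
and we may let $\varepsilon\to0$.

By linear programming duality, there are functions $\alpha,\beta_l,\beta_r$ such that
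\[
S(y,x,z):=V(y,x,z)-\alpha(x)-\frac bL\beta_l(y)-\frac aL\beta_r(z)
\]
is non-negative on $\T\cap(Y\times X\times Z)$ and vanishes on $\supp m_\varepsilon$.

\textbf{Step 1: three properties of $S$.} Let $y<x<z<z'$. Since $\frac bL\beta_l(y)+\frac aL\beta_r(z)=\beta_l(y)+(x-y)\frac{\beta_r(z)-\beta_l(y)}{z-y}$, we have
\[
\frac{S(y,x,z')-S(y,x,z)}{x-y}=\int_z^{z'}\Big(N_F(x-y,\zeta-x)-\varepsilon\frac{x-y}{(\zeta-y)^2}\Big)d\zeta+c,
\]
where $c$ does not depend on $x$. With (M), this gives the first of the two properties below. The second follows by reflection of the real line, because $F$ is symmetric.
\begin{align}
&\text{For }z<z',\quad x\mapsto\frac{S(y,x,z')-S(y,x,z)}{x-y}\ \text{ is strictly decreasing on }X\cap(y,z).\label{eq:M1}\\
&\text{For }y'<y,\quad x\mapsto\frac{S(y,x,z)-S(y',x,z)}{z-x}\ \text{ is strictly decreasing on }X\cap(y,z).\label{eq:M2}
\end{align}
Next, $\tilde S(\tau):=S(\tau)/h_\tau=F(a,b)-\varepsilon-\frac{\alpha(x)+\beta_l(y)}a-\frac{\alpha(x)+\beta_r(z)}b$. By (S),
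\begin{equation}\label{eq:S}
\tilde S(y',x,z')+\tilde S(y,x,z)\ge\tilde S(y',x,z)+\tilde S(y,x,z')\quad\text{for }y'\le y<x<z\le z'.
\end{equation}

\textbf{Step 2: the jumps do not cross.} Suppose that $S$ vanishes at two triples $(y_1,x_1,z_1)$ and $(y_2,x_2,z_2)$ with $x_1<x_2$ and $z_2<z_1$. Write $S_{ij}(x)=S(y_i,x,z_j)$ and $\tilde S_{ij}(x)=\tilde S(y_i,x,z_j)$. As $y_1<x_1<x_2<z_2<z_1$, the function $v(x)=\frac{S_{11}(x)-S_{12}(x)}{x-y_1}$ is defined at $x_1$ and $x_2$. By \eqref{eq:M1} and $S_{11}(x_1)=0$,
\begin{equation}\label{eq:v}
v(x_2)<v(x_1)\le0 .
\end{equation}

Assume first that $y_1\le y_2$. By \eqref{eq:S}, $\tilde S_{22}(x_2)=0$ and $\tilde S_{21}(x_2)\ge0$, we have $\tilde S_{11}(x_2)\ge\tilde S_{12}(x_2)\ge0$. Since $ab/(a+b)$ increases with $b$, this gives $S_{11}(x_2)\ge S_{12}(x_2)$, which contradicts \eqref{eq:v}.

Assume now that $y_2<y_1$, and set $u(x)=\frac{S_{12}(x)-S_{22}(x)}{z_2-x}$. By \eqref{eq:M2} and $S_{22}(x_2)=0$, we have $u(x_1)>u(x_2)\ge0$. Together with \eqref{eq:v}, this shows that
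\[
S_{11}(x)-S_{22}(x)=(x-y_1)v(x)+(z_2-x)u(x)
\]
is strictly smaller at $x_2$ than at $x_1$. But it equals $S_{11}(x_2)\ge0$ at $x_2$ and $-S_{22}(x_1)\le0$ at $x_1$, again a contradiction.

The coupling represented by $m_\varepsilon$ therefore has a monotone restriction to $\{y>x\}$. By reflection, its restriction to $\{y<x\}$ is monotone too. It equals $\pi^\uparrow$ by the uniqueness in Theorem \ref{thm:JS}.\qed

\subsection{Proof of Theorem \ref{thm:main}}

The theorem rests on the next lemma, which we prove afterwards.

\begin{lemma}\label{lem:W}
Let $\rho\in(1,2)\cup(2,\infty)$. The extremum defining $C_\rho$ is attained, and $\sigma<\sigma C_\rho\le\sigma2^{p-1}$. There is a symmetric and continuously differentiable function $F$ on $(0,\infty)^2$ which satisfies {\rm(S)}, {\rm(M)} and
\begin{equation}\label{eq:sandwich}
\sigma(a^p+b^p)\le F(a,b)\le\sigma C_\rho(a^p+b^p).
\end{equation}
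\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The inequalities in $(i)$ and $(ii)$ both read
\begin{equation}\label{eq:goal}
\sigma\,\I_\rho(\pi^\uparrow)\le\sigma C_\rho\,\I_\rho(\pi).
\end{equation}
The couplings $\pi$ and $\pi^\uparrow$ have the same restriction to the diagonal, determined by $\nu-\nu_l^\pi-\nu_r^\pi$. After removing it and normalizing, we may assume that $\pi$ does not charge the diagonal.

\textbf{Step 1: finite supports.} Let $m$ represent $\pi$ and let $m'$ represent $\pi^\uparrow$. By (a) and \eqref{eq:sandwich}, $\sigma\I_\rho(\pi^\uparrow)\le\int h_\tau F\,dm'$ and $\int h_\tau F\,dm\le\sigma C_\rho\I_\rho(\pi)$. Proposition \ref{prop:crit} yields \eqref{eq:goal}.

\textbf{Step 2: general marginals.} Let $(\pi_n)$ be given by (d), with $r=\rho$ in case $(i)$ and $r=1$ in case $(ii)$. We claim that a subsequence of $(\pi_n^\uparrow)$ converges weakly to $\pi^\uparrow$.

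By tightness, along a subsequence, the restrictions of $\pi_n^\uparrow$ to $\{y<x\}$ and $\{y>x\}$ converge weakly to measures $\kappa_l$ and $\kappa_r$. These are concentrated on $\{y\le x\}$ and $\{y\ge x\}$ and have second marginals $\nu_l^\pi$ and $\nu_r^\pi$. They are monotone, since each point of the support of a weak limit is a limit of points of the supports. As the marginals converge in $\mathcal W_1$, the measure $\kappa=\kappa_l+\kappa_r$ belongs to $\Pi_M(\mu,\nu)$. Applying Theorem \ref{thm:JS} to $\pi_n$ and passing to the limit, we get
\[
\int\big(1-e^{-|y-x|/\delta}\big)d\kappa\ge\int\big(1-e^{-|y-x|/\delta}\big)d\pi\quad\text{for all }\delta>0 .
\]
Letting $\delta\to0$ shows that $\kappa$ does not charge the diagonal. So $\kappa_l$ and $\kappa_r$ are the restrictions of $\kappa$ to $\{y<x\}$ and $\{y>x\}$, and $\kappa=\pi^\uparrow$ by uniqueness.

In case $(i)$, the convergence of the marginals in $\mathcal W_\rho$ gives $\I_\rho(\pi_n^\uparrow)\to\I_\rho(\pi^\uparrow)$. In case $(ii)$, $\I_\rho(\pi^\uparrow)\le\liminf\I_\rho(\pi_n^\uparrow)$ by lower semicontinuity. In both cases \eqref{eq:goal} passes to the limit. The inequality in $(iii)$ follows from $\I_\rho(\pi^\uparrow)^{1/\rho}\le2\,\I_\rho(\pi)^{1/\rho}$ as $\rho\to\infty$.

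\textbf{Step 3: optimality of the constants.} Example \ref{ex:two} settles $(iii)$. For $(i)$ and $(ii)$ we discretize a martingale which drifts downwards until it jumps upwards. Such martingales are familiar as limits of curtain couplings, see \cite{Ju}. Fix $t>0$ and set $z=1+t$, $x_j=jt/n$ and $y_j=x_{j-1}-n^{-2}$. Define
\[
\pi_n'=\sum_{j=1}^n\frac{c_n}{z-x_j}\,\pi_{(y_j,x_j,z)},\qquad
\pi_n=\sum_{j=1}^{n-1}\frac{c_n}{z-x_j}\,\pi_{(y_{j+1},x_j,z)}+\frac{c_n}{z-x_n}\,\pi_{(y_1,x_n,z)},
\]
where $c_n$ normalizes the total mass. The measure $\frac1{z-x}\pi_{(y,x,z)}$ sends the mass $\frac1{z-y}$ to $y$, whatever $x\in(y,z)$. So $\pi_n$ and $\pi_n'$ have the same marginals and the same $(\nu_l,\nu_r)$. Both restrictions of $\pi_n'$ are monotone, hence $\pi_n'=\pi_n^\uparrow$.

By (a), the cost of $\frac1{z-x}\pi_{(y,x,z)}$ is $\frac aL(a^p+b^p)$. We have $a=t/n+n^{-2}$ in each term of $\pi_n'$, and $a=n^{-2}$ in the first $n-1$ terms of $\pi_n$. Therefore
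\[
\frac{\I_\rho(\pi_n^\uparrow)}{c_n}\longrightarrow\int_0^t(z-x)^{p-1}dx=\frac{(1+t)^p-1}p,\qquad
\frac{\I_\rho(\pi_n)}{c_n}\longrightarrow\frac t{1+t}\,(t^p+1).
\]
The ratio of the two limits is $r_\rho(t)$, and $t$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:W}]
For $a,b>0$ and $L=a+b$, let
\[
R(a,b)=\frac{L(L^p-b^p)}{pa}=L\int_0^1(b+sa)^{p-1}ds ,
\]
so that $R(a,b)=r_\rho(a/b)(a^p+b^p)$. The monotonicity of $u\mapsto\sigma u^{p-1}$ and the convexity of $u\mapsto\sigma u^p$ give $\sigma R(a,b)\le\sigma L^p\le\sigma2^{p-1}(a^p+b^p)$. For $a\le b$, the same monotonicity gives
\begin{equation}\label{eq:R}
\sigma R(a,b)\ge\sigma R(b,a)\qquad\text{and}\qquad\sigma R(a,b)\ge\sigma Lb^{p-1}\ge\sigma(a^p+b^p).
\end{equation}
Since $r_\rho(0+)=1$ and $\sigma(r_\rho(1)-1)=\sigma(2^p-1-p)/p>0$, the function $\sigma r_\rho$ attains its maximum over $(0,1]$ at some point $t_*$, and $\sigma<\sigma C_\rho\le\sigma2^{p-1}$. By the first inequality in \eqref{eq:R}, $t_*$ also maximizes $\sigma r_\rho$ over $(0,\infty)$. Hence $r_\rho'(t_*)=0$. We set
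\[
F(a,b)=\begin{cases}
\sigma R(a,b)&\text{if }a/b\le t_*,\\
\sigma C_\rho(a^p+b^p)&\text{if }t_*\le a/b\le1/t_*,\\
\sigma R(b,a)&\text{if }a/b\ge1/t_* .
\end{cases}
\]
This function is symmetric. It is continuously differentiable because $r_\rho(t_*)=C_\rho$ and $r_\rho'(t_*)=0$. It satisfies \eqref{eq:sandwich} by \eqref{eq:R} and the definition of $C_\rho$. As $\partial_bF$ and $N_F$ are continuous, it is enough to check $\partial_a\partial_bF\ge0$ and (M) in each of the three sectors.

\textbf{Condition (S).} The mixed derivative vanishes in the middle sector. For $a\le b$,
\[
\sigma\,\partial_a\partial_bR(a,b)=|p-1|\int_0^1(b+sa)^{p-3}\big[(1-s)(b-sa)+psL\big]ds\ge0,
\]
which covers the first sector and, by symmetry, the third.

\textbf{Condition (M).} In the first sector, $\frac bLF=\sigma\frac{b(L^p-b^p)}{pa}$, so
\[
N_F(a,L-a)=\sigma\Big((p+1)\int_0^1(L-sa)^{p-1}ds-L^{p-1}\Big),
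\]
which decreases in $a$. In the third sector, $\frac bLF=\sigma\frac{L^p-a^p}p$, so $N_F(a,L-a)=\sigma L^{p-1}$ is constant. In the middle sector, $N_F(a,b)=\sigma C_\rho L^{-2}\big(a^{p+1}+(p+1)ab^p+pb^{p+1}\big)$, and with $b=L-a$,
\[
\frac d{da}N_F(a,L-a)=C_\rho(p+1)\frac{b^p}{L^2}\,\psi(a/b),\qquad\psi(t)=\sigma\big(1+t^p-p(1+t)\big).
\]
(Up to a change of variable and a factor, $\psi$ is the function $\psi_\rho$ of Proposition 2.19 \cite{JS}.) It is convex and $\psi(0)=-|p-1|<0$, so it remains to check that $\psi(1/t_*)\le0$. Write $r_\rho(t)=\frac{(1+t)M(t)}{1+t^p}$, where $M(t)=\int_0^1(1+st)^{p-1}ds$ satisfies $\sigma M'>0$. The equation $r_\rho'(t_*)=0$ gives
\[
\sigma\Big(\frac{pt_*^{p-1}}{1+t_*^p}-\frac1{1+t_*}\Big)=\sigma\frac{M'(t_*)}{M(t_*)}>0 .
\]
Hence $\psi(1/t_*)=\sigma t_*^{-p}\big(1+t_*^p-pt_*^{p-1}(1+t_*)\big)<0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:HN}}

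We first treat finitely supported marginals. The dual problem for $\I_1$, on which the analysis of \cite{HN} is also based, provides a Lipschitz function $G$ that measures the local size of the jumps of $\pi^\star$.

\begin{lemma}\label{lem:G}
Let $\mu,\nu$ be finitely supported, let $J$ be the convex hull of $\supp\nu$, and let $m^\star$ represent a maximizer $\pi^\star$ of $\I_1$. There are a non-decreasing function $q:\R\to J$ and a $1$-Lipschitz function $G:J\to\R_+$ such that:
\begin{description}
\item[$(1)$] for each $k\in J$ there is an interval $U_k$ of length $1$ with $\int_{U_k}|q(u)-k|\,du=2G(k)$;
\item[$(2)$] for each $\tau\in\T\cap J^3$, $h_\tau\le G(x)+\int_\R g_\tau(q(u))\,du$.
\end{description}
Moreover, for each $\tau=(y,x,z)\in\supp m^\star$:
\begin{description}
\item[$(3)$] the set $\{u:y<q(u)<z\}$ has Lebesgue measure at most $1$, and equality holds in $(2)$;
\item[$(4)$] $G(k)\le|k-x|+g_\tau(k)$ for all $k\in J$;
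\item[$(5)$] $G(k)\ge(x-k)(k-y)/L$ on $(y,x)$ and $G(k)\ge(k-x)(z-k)/L$ on $(x,z)$;
\item[$(6)$] there is $c\in[y,z]$ such that $G(k)\ge\frac14\operatorname{dist}(k,\{y,c,z\})$ on $[y,z]$.
\end{description}
\end{lemma}

\begin{proof}
The coupling $\pi^\star$ maximizes $\int(w-x)^+\pi(dx,dw)=\frac12\I_1(\pi)$. By linear programming duality, there are functions $\alpha,\beta,s$ such that
\[
\beta(w)\ge\alpha(x)+s(x)(w-x)+(w-x)^+\quad\text{on }\supp\mu\times\supp\nu,
\]
with equality on $\supp\pi^\star$. Let $Q(u)=\max_{w\in\supp\nu}(uw-\beta(w))$ and let $q$ be the right derivative of this convex function. Take $\tau=(y,x,z)\in\supp m^\star$ and write $s=s(x)$. For $w\in\supp\nu$,
\[
sw-\beta(w)\le sx-\alpha(x)-(w-x)^+,\qquad(s+1)w-\beta(w)\le(s+1)x-\alpha(x)-(x-w)^+,
\]
with equality at $w=y$ and at $w=z$. So $y$ attains the maximum $Q(s)=sx-\alpha(x)$, and $z$ attains the maximum $Q(s+1)=(s+1)x-\alpha(x)$. It follows that
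\begin{equation}\label{eq:window}
\int_s^{s+1}q=x,\qquad q\le y\text{ on }(-\infty,s),\quad y\le q\le z\text{ on }(s,s+1),\quad q\ge z\text{ on }(s+1,\infty).
\end{equation}
For $k\in J$ define
\[
G(k)=\inf_{u\in\R}\max\Big(\int_u^{u+1}(q-k)^+,\ \int_u^{u+1}(k-q)^+\Big),
\]
which is $1$-Lipschitz in $k$. The first integral is non-decreasing in $u$ and the second is non-increasing. They coincide when $\int_u^{u+1}q=k$, so the infimum is attained at every such $u$. One exists because $q$ equals $\min J$ near $-\infty$ and $\max J$ near $+\infty$. Taking $U_k=(u,u+1)$ proves $(1)$.

For $\tau\in\T\cap J^3$ we have $g_\tau(w)\ge h_\tau-\frac bL(x-w)^+-\frac aL(w-x)^+$, with equality for $w\in[y,z]$. Substituting $w=q(u)$ and integrating over $U_x$ gives $(2)$.

Now let $\tau\in\supp m^\star$. By \eqref{eq:window} we may take $U_x=(s,s+1)$, and $(3)$ follows. On this interval $q$ has mean $x$ and values in $[y,z]$, so $\int_s^{s+1}f(q)\le\int f\,d\theta_\tau$ for convex $f$. With (c), this gives $(4)$.

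For $k\in(y,z)$, apply $(2)$ to $\tau'=(y,k,z)$. By \eqref{eq:window} and the concavity of $g_{\tau'}$ on $[y,z]$, we get $G(k)\ge g_{\tau'}(k)-g_{\tau'}(x)$, which is $(5)$.

Finally, let $c=q(s+\frac12)$. For $k\in(y,c)$, apply $(2)$ to $\tau'=(y,k,c)$. The set $\{u:y<q(u)<c\}$ has measure at most $\frac12$, so $G(k)\ge\frac12h_{\tau'}\ge\frac14\min(k-y,c-k)$. The interval $(c,z)$ is treated in the same way, and $(6)$ follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:HN}]
In Steps 1 to 3, the marginals are finitely supported, $m$ represents $\pi$, and $m^\star$, $q$, $G$ are as in Lemma \ref{lem:G}. Let $\chi_1,\chi_2$ be non-negative functions and let $\lambda$ be a non-negative measure. By \eqref{eq:ell}, with the convention $0\cdot\infty=0$,
\begin{equation}\label{eq:inv}
\Psi(\tau)=\chi_1(x)+\int\chi_2\,d\theta_\tau+\int g_\tau\,d\lambda\qquad\text{satisfies}\qquad\int\Psi\,dm=\int\Psi\,dm^\star .
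\end{equation}
Degenerate triples have zero cost, and $G(x)=0$ for those in $\supp m^\star$ by $(4)$. So in Steps 1 and 2 we only need to consider $\tau\in\T$. By symmetry we suppose that $a\le b$.

\textbf{Step 1: proof of $(i)$.} Let $\Phi(\tau)=\frac bL\varphi(a)+\frac aL\varphi(b)$ be the cost of $\pi_\tau$. Since $\varphi$ is non-decreasing and $\varphi(u)/u$ is non-increasing, $\varphi(a)\le\Phi(\tau)\le2\varphi(a)$. Set $\Delta(k)=\max_{\tau\in\supp m^\star}g_\tau(k)$, which is positive exactly when $\ell(k)$ is, and
\[
\Psi(\tau)=16\,\varphi(G(x))+32\int\varphi(G)\,d\theta_\tau+8\int_{\{\Delta(q(u))>0\}}g_\tau(q(u))\,\frac{\varphi(\Delta(q(u)))}{\Delta(q(u))}\,du .
\]
Let $\tau\in\supp m^\star$. By $(4)$, $G(x)\le h_\tau\le a$, $G(y)\le a$ and $G(z)\le b$. Since $g_\tau\le\Delta$, the last integrand is at most $\varphi(g_\tau(q(u)))\le\varphi(a)$, and by $(3)$ it vanishes outside a set of measure at most $1$. Hence $\Psi(\tau)\le56\,\Phi(\tau)$.

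We now show that $\Psi(\tau)\ge\varphi(a)$ for $\tau\in\supp m$. This is clear if $G(x)\ge a/16$ or $G(y)\ge a/16$, because $\theta_\tau(\{y\})\ge\frac12$. Otherwise, by $(1)$ and Markov's inequality, the disjoint sets $\{|q-x|<a/4\}$ and $\{|q-y|<a/4\}$ both have measure larger than $\frac12$. By $(3)$, no $\tau'=(y',x',z')\in\supp m^\star$ satisfies $(y-\frac a4,x+\frac a4)\subset(y',z')$. Since $g_{\tau'}(k)\le\min(k-y',z'-k)^+$, we deduce that $\Delta(k)\le\frac{3a}2$ when $|k-x|<\frac a4$. For these $k$ we also have $g_\tau(k)\ge\frac34h_\tau\ge\frac{3a}8$, and so $\Delta(k)>0$. The last term of $\Psi(\tau)$ is therefore at least $8\cdot\frac12\cdot\frac{3a}8\cdot\frac{2\varphi(a)}{3a}=\varphi(a)$.

By \eqref{eq:inv}, $\int\Phi\,dm\le2\int\Psi\,dm=2\int\Psi\,dm^\star\le112\int\Phi\,dm^\star$.

\textbf{Step 2: proof of the first bound in $(ii)$.} Here $0<p<1$, and we take
\[
\Psi(\tau)=G(x)^{1+p}+\int_\R g_\tau(q(u))\,G(q(u))^p\,du+p\int_Jg_\tau(k)\,G(k)^{p-1}\,dk .
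\]
Let $\tau\in\supp m^\star$. By $(4)$, $G\le L$ on $[y,z]$, so by $(3)$ the first two terms add up to at most $L^ph_\tau$. Next, split $[y,z]$ into four intervals, on each of which $\operatorname{dist}(k,\{y,c,z\})$ is the distance to one end point. By $(6)$ and the concavity of $u\mapsto u^p$, the third term is at most $h_\tau\,4^{1-p}\cdot4(L/4)^p$. As $L^p\le a^p+b^p$, we get $\Psi(\tau)\le(1+16^{1-p})\,\I_\rho(\pi_\tau)$.

Let now $\tau\in\supp m$, and let $\gamma=G(j)$ be the minimum of $G$ on $[x-\frac a2,x+\frac b2]$. The triple $\tau'=(x-\frac a2,x,x+\frac b2)$ satisfies $h_{\tau'}=\frac12h_\tau$ and $g_{\tau'}\le g_\tau$. By $(2)$ applied to $\tau'$, the first two terms of $\Psi(\tau)$ add up to at least $\frac12\gamma^ph_\tau$. For $0\le v\le\frac b4$, we have $g_\tau(j+v)\ge\frac14h_\tau$ and $G(j+v)\le\gamma+v$. Hence
\[
\Psi(\tau)\ge\frac{h_\tau}2\gamma^p+\frac{h_\tau}4\Big(\big(\gamma+\tfrac b4\big)^p-\gamma^p\Big)\ge\frac{h_\tau}4\Big(\frac b4\Big)^p\ge\frac{\I_\rho(\pi_\tau)}{8\cdot4^p}.
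\]
We conclude with \eqref{eq:inv}, since $8\cdot4^p(1+16^{1-p})\le136$ for $p\in(0,1)$.

\textbf{Step 3: proof of $(iii)$ and of the second bound in $(ii)$.} Here $p\ge\frac12$ and $p\ne1$. Let $k\notin\supp\mu$ be such that $\ell(k)>0$. For $x\ne k$,
\[
|y-k|\,\mathbf 1_{\{(x-k)(y-k)<0\}}=(y-k)^+-(x-k)^+-\mathbf 1_{\{x>k\}}(y-x).
\]
By the martingale property, $P_k(dx,dy)=\ell(k)^{-1}|y-k|\,\mathbf 1_{\{(x-k)(y-k)<0\}}\pi(dx,dy)$ is thus a probability measure. For $0<d\le G(k)$,
\[
\ell(k)\,P_k(|y-x|\le d)\le\int(d-|x-k|)^+\mu(dx)\le\frac d{G(k)}\int(G(k)-|x-k|)^+\mu(dx)\le\frac d{G(k)}\,\ell(k),
\]
where the last inequality follows from $(4)$ and from \eqref{eq:ell} applied to $m^\star$. So under $P_k$, $|y-x|$ stochastically dominates the uniform law on $[0,G(k)]$, and $\sigma\int|y-x|^{p-1}dP_k\ge\sigma G(k)^{p-1}/p$. Multiplying by $\ell(k)$ and integrating in $k$, we obtain
\begin{equation}\label{eq:level}
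\sigma\,\frac p2\,\I_\rho(\pi)\ge\sigma\int_J\ell\,G^{p-1}dk=\sigma\int\!\!\int_Jg_\tau\,G^{p-1}dk\;m^\star(d\tau).
\end{equation}
For $\tau\in\T\cap\supp m^\star$, property $(5)$ gives
\[
\sigma\int_Jg_\tau\,G^{p-1}dk\ge\sigma\,h_\tau L^{1-p}\big(a^{2p-1}+b^{2p-1}\big)\int_0^1v^{p-1}(1-v)^p\,dv .
\]
The last integral equals $\int_0^{1/2}(v(1-v))^{p-1}dv$. It is at least $2^{1-2p}/p$ if $p>1$, and at most $2^{1-2p}/p$ if $p<1$.

If $p>1$, the convexity of $s\mapsto\ln(a^s+b^s)$ gives $a^{2p-1}+b^{2p-1}\ge(L/2)^{p-1}(a^p+b^p)$. Then \eqref{eq:level} yields $\frac p2\I_\rho(\pi)\ge2^{2-3p}p^{-1}\I_\rho(\pi^\star)$, which is $(iii)$.

If $\frac12\le p<1$, then $L^{1-p}(a^{2p-1}+b^{2p-1})\le2^{2-2p}L^p\le2^{2-2p}(a^p+b^p)$. Now \eqref{eq:level} yields $\frac p2\I_\rho(\pi)\le2^{3-4p}p^{-1}\I_\rho(\pi^\star)$, which is the second bound in $(ii)$.

\textbf{Step 4: general marginals.} Let $r=1$ in case $(i)$ and $r=\rho$ otherwise. We use two published results.
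\begin{itemize}
\item By Lemma 1.11 \cite{BJ}, there is a Borel set $\Gamma$ with $\pi^\star(\Gamma)=1$ such that every measure supported by a finite subset of $\Gamma$ maximizes $\I_1$ among the measures with the same marginals and the same conditional barycentres.
\item By Theorem 2.6 \cite{BJMP}, if $\mu_n,\nu_n\in\mathcal P_r(\R)$ are in the convex order and converge to $\mu,\nu$ in $\mathcal W_r$, then each $\pi\in\Pi_M(\mu,\nu)$ is the limit in $\mathcal W_r$ of a sequence $\pi_n\in\Pi_M(\mu_n,\nu_n)$.
\end{itemize}
Approximate $\pi^\star$ by couplings $\pi_n^\star$ supported in $\Gamma$, as in (d), and let $\mu_n,\nu_n$ be their marginals. By the first result, $\pi_n^\star$ maximizes $\I_1$ over $\Pi_M(\mu_n,\nu_n)$. Choose $\pi_n\to\pi$ by the second. Steps 1 to 3 apply to the pair $(\pi_n,\pi_n^\star)$. The cost functions are continuous with growth of order at most $r$, so the inequalities pass to the limit.
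\end{proof}

\end{document}
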